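\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Renormalized Chern-Gauss-Bonnet formula]
{A short proof of the renormalized Chern-Gauss-Bonnet formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\C{\mathbb{C}}
\newcommand\J{\mathcal{J}}
\newcommand\scal{{\rm Scal}}
\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\newcommand\g{\gamma}
\renewcommand\d{\delta}
\newcommand\e{\varepsilon}
\renewcommand\r{\rho}
\newcommand\U{\Upsilon}
\renewcommand\th{\theta}
\newcommand\Th{\Theta}
\newcommand\ol{\overline}
\newcommand\wh{\widehat}
\newcommand\pa{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Marugame's renormalized Gauss-Bonnet formula for
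strictly pseudoconvex manifolds and of the CR invariance of its boundary
term. The boundary term is a single determinant, whose entries are read
off from a linear system. Its invariance follows from the pointwise
invariance of the renormalized Chern form under a pluriharmonic rescaling
of the defining function. All dimensions are treated together, and neither
the Graham-Lee connection nor an embedding theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Gauss-Bonnet integral of the complete K\"ahler-Einstein metric on a
strictly pseudoconvex domain $X\subset\C^{n+1}$ diverges. Burns and Epstein
\cite{BE2} removed an explicit singular term from the connection, and showed
that the curvature $\Th$ of what remains satisfies
\[
\int_X c_{n+1}(\Th)=\chi(X)+\mu(M),
\]
where $\mu(M)$ is a CR invariant of $M=\pa X$. For $n=1$ it is their
invariant of CR three-manifolds \cite{BE1}. In terms of the Tanaka-Webster
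(TW) torsion $A$ and scalar curvature of a pseudo-Einstein contact form
$\th$, it reads
\begin{equation}\label{dim3}
\mu(M)=\frac{1}{4\pi^2}\int_M\Bigl(|A|^2-\frac14\scal^2\Bigr)\th\wedge d\th .
\end{equation}

Marugame \cite{M1} extended the formula to domains in arbitrary complex
manifolds. He also expressed $\mu(M)$ in every dimension through $A$ and the
TW curvature $R$; for $n=2$ the result is
\begin{equation}\label{dim5}
\mu(M)=\frac{1}{16\pi^3}\int_M\Bigl(\frac{\scal^3}{54}
-\frac{|R|^2\,\scal}{12}
+R_{\a\ol\b\g\ol\d}A^{\a\g}A^{\ol\b\ol\d}\Bigr)\th\wedge(d\th)^2 .
\end{equation}
The purpose of this paper is to give a simpler proof of his two main
theorems.

\begin{mainthm}[\cite{M1}]\label{thm1}
Let $\ol X$ be a compact complex manifold of dimension $n+1\ge2$ whose
boundary $M$ is strictly pseudoconvex, and let $\r$ be a defining function.
Let $g$ be a hermitian metric on $X$ equal to $\pa\ol\pa\log(-1/\r)$ near
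$M$, with renormalized curvature $($Bochner tensor$)$ $\Th$. Then
\[
\int_X c_{n+1}(\Th)=\chi(X)+\mu(M,\r),\qquad
\mu(M,\r)=\int_M F(R,A,r)\,\th\wedge(d\th)^n .
\]
Here $\th=\frac i2(\ol\pa\r-\pa\r)|_{TM}$, and $F$ is a universal invariant
polynomial in the TW curvature and torsion of $\th$ and the transverse
curvature $r$ of $\r$.
\end{mainthm}

The polynomial $F$ is written out in \eqref{F}.

\begin{mainthm}[\cite{M1}]\label{thm2}
Suppose in addition that $\r$ solves the approximate Monge-Amp\`ere equation
\eqref{MA}. Then $r=\scal/(n(n+1))$ on $M$, so that $F$ becomes an invariant
polynomial in $R$ and $A$ alone. The number $\mu(M,\r)$ depends only on the
CR structure of $M$, and not on $\r$ or $X$. For $n=1$ and $n=2$ it is given
by \eqref{dim3} and \eqref{dim5}.
\end{mainthm}

In \cite{M1}, Theorem \ref{thm1} is proved by constructing a transgression
form with singularities, estimating it at the zeros of a vector field as in
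\cite{Ch}, and computing the renormalized connection near $M$ from the
Graham-Lee connection \cite{GL}. The CR invariance is taken from the work of
Burns and Epstein when $n=1$. When $n\ge2$, the domain is replaced by a
K\"ahler one using Lempert's theorem \cite{Lem}, the conformal factor is
extended by a theorem of Hirachi \cite[Theorem 7.1]{Hi}, and the first
variation of the Chern form is analyzed by invariant theory. Recently
S.~Matsumoto \cite{Mat} recovered the formula within a more general theory,
based on Cheeger-Simons characters of a modified tractor connection and on
residues of Chern classes.

Our proof differs in three places. First, we never compute the connection
away from $M$. Its Christoffel symbols solve a linear system, and the system
yields the TW connection at once. Second, we transgress only on $M$, where
the result is one determinant; the Euler characteristic comes from doubling
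$X$. Third, no variation is computed. If $\U$ is pluriharmonic on $X$, then
replacing $\r$ by $e^\U\r$ adds a \emph{holomorphic} form to the connection,
and this does not alter the form $c_{n+1}(\Th)$. To apply this remark we
extend CR pluriharmonic functions to $X$ itself, K\"ahler or not, by
comparing two Monge-Amp\`ere masses (Proposition \ref{ext}). Besides the TW
structure equations and Chern-Weil theory, we quote only two classical
results, Lewy's local extension theorem and the Bedford-Taylor theorem on
maximal plurisubharmonic functions.

Several ingredients are borrowed. The path of connections in \S\ref{gb} is
that of \cite{M1}, and the boundary term is described through a connection
with parallel normal field in \cite{Mat}. The linear system \eqref{system}
is the one for the Christoffel symbols of Fefferman's ambient metric
\cite{Fe}, whose relation to the renormalized connection is studied in
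\cite{M2,Mat}. The fact that $c_{n+1}(\Th)$ sees only the $(1,1)$-part of
$\Th$ goes back to \cite{BE2}. For Proposition \ref{ext} we offer a
different proof and do not claim a new statement: the K\"ahler case is
Hirachi's theorem, and a related Hartogs theorem is proved in \cite{Wa}.

We fix our conventions in \S2, and prove Theorems \ref{thm1} and \ref{thm2}
in \S3 and \S4. In \S5, which the proofs do not need, we evaluate the
determinant when the torsion vanishes.

\medskip

{\it Notations.} Repeated indices are summed. The indices $j,k,l,m$ take the
values $0,\dots,n$, and Greek indices take the values $1,\dots,n$. We put
$i=\sqrt{-1}$ and $d^c=\frac i2(\ol\pa-\pa)$, and we abbreviate
plurisubharmonic to psh. For forms on $M$, the sign $\equiv$ means equality
modulo $\th$.

\section{Pseudo-hermitian geometry}

\subsection{Pseudo-hermitian structures}
Let $M$ be a strictly pseudoconvex CR manifold of dimension $2n+1$, and let
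$\th$ be a contact form with positive Levi form. All our admissible coframes
$\{\th,\th^\a,\th^{\ol\a}\}$ are unitary. Thus, with $\th_\a=\th^{\ol\a}$,
\[
d\th=i\varpi,\qquad \varpi:=\th^\a\wedge\th_\a .
\]
The TW connection and torsion are the unique skew-hermitian matrix of
1-forms $\omega_\b{}^\a$ and the unique forms
$\tau^\a=A^\a{}_{\ol\g}\th^{\ol\g}$ such that
\begin{equation}\label{TW}
d\th^\a=\th^\b\wedge\omega_\b{}^\a+\th\wedge\tau^\a ;
\end{equation}
see \cite{We,Lee}. Put $\tau_\b=\ol{\tau^\b}=A_{\b\g}\th^\g$. The tensor
$A_{\b\g}$ is symmetric, so $\tau_\b\wedge\th^\b=\th_\b\wedge\tau^\b=0$. The
curvature satisfies
\begin{equation}\label{TWcurv}
d\omega_\b{}^\a-\omega_\b{}^\g\wedge\omega_\g{}^\a\equiv
R_\b{}^\a-i\tau_\b\wedge\th^\a+i\th_\b\wedge\tau^\a,\qquad
R_\b{}^\a=R_{\b\ol\a\g\ol\d}\,\th^\g\wedge\th^{\ol\d},
\end{equation}
where $R_{\b\ol\a\g\ol\d}$ is symmetric in $\b,\g$ and in $\ol\a,\ol\d$. Its
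full trace is $\scal$. A real function on $M$ is {\it CR pluriharmonic} if it
is locally the real part of a smooth CR function.

\subsection{Strictly pseudoconvex manifolds}
As in \cite{M1}, $X=\{\r<0\}$ is a relatively compact domain in a complex
manifold, $\r$ is smooth on $\ol X$, and $d\r\ne0$ on $M=\pa X$. The
hermitian form $L=\r_{j\ol l}\,dz^j\otimes d\ol{z}^l$ is assumed positive on
$\ker\pa\r$ along $M$. Near $M$, let $\xi$ be the $(1,0)$-vector field that
is $L$-orthogonal to $\ker\pa\r$ and has $\xi\r=1$. The {\it transverse
curvature} is $r=L(\xi,\ol\xi)$.

We call a frame $\{W_j\}$ {\it adapted} if $W_0=\xi$ and $\{W_\a\}$ is an
$L$-orthonormal frame of $\ker\pa\r$. In such a frame the components of
$\pa\r$ and $L$ are
\begin{equation}\label{frame}
\r_0=1,\quad \r_\a=0,\qquad
L_{0\ol0}=r,\quad L_{0\ol\a}=0,\quad L_{\b\ol\a}=\d_{\b\ol\a}.
\end{equation}
Let $\{\th^j\}$ be the dual coframe. On $TM$ we have $\th^0=\pa\r=i\th$, and
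the $\th^\a$ give an admissible coframe for $\th=d^c\r|_{TM}$. The boundary
orientation of $M$ is that of $\th\wedge(d\th)^n$.

In holomorphic coordinates, set
\[
\J[\r]=\det\begin{pmatrix}\r&\r_{\ol l}\\ \r_m&\r_{m\ol l}\end{pmatrix}.
\]
If $\th^k=E_j{}^k dz^j$, then \eqref{frame} gives
\begin{equation}\label{JM}
\J[\r]=-|\det E|^2\ne0\quad\text{on }M .
\end{equation}

\section{Proof of Theorem \ref{thm1}}

\subsection{Transgression and Gauss-Bonnet formula}\label{gb}
The {\it renormalized connection} $\nabla$ on $T^{1,0}X$ is the Chern
connection of $g$ with a correction term. In holomorphic coordinates its
connection forms are
\begin{equation}\label{ren}
\th_j{}^m=\Gamma_{jk}^m\,dz^k
=g^{m\ol l}\pa g_{j\ol l}+\frac1\r\bigl(\d_j{}^m\pa\r+\r_j\,dz^m\bigr).
\end{equation}
We put $\Th_j{}^m=d\th_j{}^m-\th_j{}^k\wedge\th_k{}^m$ and
$c_{n+1}(\Th)=\det(\frac{i}{2\pi}\Th)$. The lower index labels the rows.

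Near $M$ we have $g_{j\ol l}=-\pa_{\ol l}(\r_j/\r)$, and therefore
\[
\pa_k g_{j\ol l}=-\pa_{\ol l}(\r_{jk}/\r)
-(\r_k g_{j\ol l}+\r_j g_{k\ol l})/\r .
\]
So \eqref{ren} says that
$\Gamma_{jk}^m\,\pa_{\ol l}(\r_m/\r)=\pa_{\ol l}(\r_{jk}/\r)$. In terms of
the tensor $q_{jk}=(\r_{jk}-\Gamma_{jk}^m\r_m)/\r$, this becomes
\begin{equation}\label{system}
q_{jk}\,\r+\Gamma_{jk}^m\,\r_m=\r_{jk},\qquad
q_{jk}\,\r_{\ol l}+\Gamma_{jk}^m\,\r_{m\ol l}=\r_{jk\ol l}.
\end{equation}
For fixed $j,k$ this is a linear system for $(q_{jk},\Gamma_{jk}^m)$ with
determinant $\J[\r]$. By \eqref{JM}, $q$ and $\nabla$ are smooth up to $M$.
The solution is symmetric in $j,k$, so $\nabla$ is torsion-free near $M$.

We recall the Chern-Weil transgression formula \cite[Chapter XII]{KN}. Let
$\nabla^s$ be a path of connections on $T^{1,0}\ol X$, with connection
matrix $\th(s)$ and curvature $\Th(s)$. Replace the $j$-th row of $\Th(s)$
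by the $j$-th row of $\dot\th(s)$, take the determinant, and sum over $j$.
The resulting form $\Pi(s)$ does not depend on the frame, and
$d\Pi(s)=\frac{d}{ds}\det\Th(s)$. Hence
\begin{equation}\label{CW}
\frac{d}{ds}\int_X c_{n+1}(\Th(s))
=\Bigl(\frac{i}{2\pi}\Bigr)^{n+1}\int_M\Pi(s).
\end{equation}
The next lemma is a standard form of the Gauss-Bonnet theorem.

\begin{lem}\label{double}
If a connection on $T^{1,0}\ol X$ makes $\xi$ parallel along $M$, then the
integral of its top Chern form is $\chi(X)$.
\end{lem}

\begin{proof}
Join two such connections by a segment. In an adapted frame the $0$-th rows
of $\dot\th(s)$ and $\Th(s)$ vanish on $TM$, and so does $\Pi(s)$. By
\eqref{CW} it is enough to treat one connection.

Over $M$, choose a hermitian metric with $\xi\perp T^{1,0}M$ and a unitary
connection for which $\xi$ is parallel. Pull them back to a collar and
extend them over $\ol X$. The underlying real connection on $T\ol X$ has
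Euler form $c_{n+1}$, and the normal vector ${\rm Re}\,\xi$ is parallel
along $M$. Hence the reflection of $T\ol X|_M$ in $TM$ is a parallel
isometry. Gluing two copies of $T\ol X$ by it, we get the tangent bundle of
the double $DX$, together with a metric connection. On the second half, both
the base and the fiber have their orientations reversed. The Gauss-Bonnet
theorem on the closed manifold $DX$ \cite[Appendix C]{MS} thus gives
$2\int_Xc_{n+1}=\chi(DX)=2\chi(X)$.
\end{proof}

Extend $\xi$ to a smooth vector field on $\ol X$, and set
$\nabla^sV=\nabla V-s\,\pa\r(V)\nabla\xi$. Then $\nabla^0=\nabla$, and Lemma
\ref{double} applies to $\nabla^1$. In an adapted frame, $\th(s)$ arises
from $(\th_j{}^k)$ by multiplying the $0$-th row by $1-s$. So the only
nonzero row of $\dot\th(s)$ is $(-\th_0{}^k)$, and
$\Th(s)_\b{}^k=\Th_\b{}^k+s\,\th_\b{}^0\wedge\th_0{}^k$. Integrating
\eqref{CW}, we obtain
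\begin{equation}\label{GB}
\int_X c_{n+1}(\Th)=\chi(X)+\Bigl(\frac{i}{2\pi}\Bigr)^{n+1}
\int_M\int_0^1\det\begin{pmatrix}\th_0{}^k\\[2pt]
\Th_\b{}^k+s\,\th_\b{}^0\wedge\th_0{}^k\end{pmatrix}ds .
\end{equation}

\subsection{Boundary integral}
We now find the entries of this determinant.

\begin{prop}\label{bdry}
In an adapted frame, the restrictions of the forms $\th_j{}^k$ to $TM$ are
\[
\th_0{}^0=ir\th,\qquad \th_\b{}^0=-\th_\b,\qquad
\th_0{}^\a\equiv r\th^\a-i\tau^\a,\qquad
\th_\b{}^\a=\omega_\b{}^\a+ir\th\,\d_\b{}^\a .
\]
\end{prop}

\begin{proof}
The system \eqref{system} computes the covariant derivatives of $\pa\r$ and
$L$. Namely, in any $(1,0)$-frame,
\[
\nabla\r_j=\r\,q_{jk}\th^k+L_{j\ol l}\,\th^{\ol l},\qquad
\nabla L_{j\ol l}=\r_{\ol l}\,q_{jk}\th^k+\r_j\,\ol{q_{lk}\th^k}.
\]
Insert \eqref{frame} and restrict to $TM$. The first equation becomes
$-\th_j{}^0=L_{j\ol l}\th^{\ol l}$, which gives the first two formulas. The
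second, for $(j,l)=(\b,\a)$ and $(0,\a)$, becomes
\[
\th_\b{}^\a+\ol{\th_\a{}^\b}=0,\qquad
\th_0{}^\a=-r\,\ol{\th_\a{}^0}-\ol{q_{\a k}\th^k}
\equiv r\th^\a-\ol{q_{\a\g}}\,\th^{\ol\g}.
\]
As $\nabla$ is torsion-free,
\[
d\th^\a=\th^\b\wedge\th_\b{}^\a+i\th\wedge\th_0{}^\a
=\th^\b\wedge(\th_\b{}^\a-ir\th\,\d_\b{}^\a)
+\th\wedge(-i\,\ol{q_{\a\g}}\,\th^{\ol\g}).
\]
By the uniqueness in \eqref{TW}, the two expressions in parentheses are
$\omega_\b{}^\a$ and $\tau^\a$.
\end{proof}

Put
\[
S_\b{}^\a=R_\b{}^\a-r\varpi\,\d_\b{}^\a+r\,\th_\b\wedge\th^\a .
\]
Proposition \ref{bdry}, the conjugate of \eqref{TW}, and \eqref{TWcurv} show
that on $TM$
\[
\Th_\b{}^0=-d\th_\b+\omega_\b{}^\g\wedge\th_\g=-\th\wedge\tau_\b,\qquad
\Th_\b{}^\a\equiv S_\b{}^\a-i\tau_\b\wedge\th^\a .
\]
Thus the $0$-th column of the matrix in \eqref{GB} is a multiple of $\th$,
and the other columns matter only modulo $\th$. We may therefore replace the
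matrix by
\[
\begin{pmatrix} ir\th& a^\a\\ i\th\wedge b_\b& B_\b{}^\a\end{pmatrix},
\qquad\text{where}\quad
\begin{aligned}
a^\a&=r\th^\a-i\tau^\a,\qquad b_\b=i\tau_\b+sr\th_\b,\\
B_\b{}^\a&=S_\b{}^\a-i\tau_\b\wedge\th^\a-s\,\th_\b\wedge a^\a .
\end{aligned}
\]
Let $\cof(B)^\b{}_\a$ be the cofactor of $B_\b{}^\a$. Expanding along the
$0$-th row and column, we find that the boundary integrand in \eqref{GB} is
\begin{equation}\label{F}
F\,\th\wedge(d\th)^n=\Bigl(\frac{i}{2\pi}\Bigr)^{n+1}i\th\wedge
\int_0^1\bigl(r\det B-b_\b\wedge a^\a\wedge\cof(B)^\b{}_\a\bigr)\,ds .
\end{equation}
Here $F$ is a polynomial in $r$ and the components of $R$, $A$, $\ol A$,
with coefficients depending only on $n$. It is unchanged by a unitary change
of the $\th^\a$. This proves Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Complex Monge-Amp\`ere equation}
The hypothesis of Theorem \ref{thm2} is that each point of $M$ has
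holomorphic coordinates in which
\begin{equation}\label{MA}
\J[\r]=-1+O(\r^{n+2}).
\end{equation}
Since $\J[\r]=-(-\r)^{n+2}\det(g_{j\ol l})$ near $M$, the trace of
\eqref{ren} is $\pa\log(-\J[\r])$. It vanishes on $M$, and so
\begin{equation}\label{trace}
\tr\Th|_{TM}=0 .
\end{equation}
On the other hand, Proposition \ref{bdry} gives
\[
\tr\Th|_{TM}=d\bigl(\omega_\a{}^\a+i(n+1)r\th\bigr)
\equiv R_\a{}^\a-(n+1)r\varpi=S_\a{}^\a .
\]
Hence \eqref{trace} alone implies
\begin{equation}\label{r}
S_\a{}^\a=0,\qquad r=\frac{\scal}{n(n+1)}\quad\text{on }M .
\end{equation}
In particular, $F$ is then a polynomial in $R$ and $A$, and $\mu(M,\r)$ is
determined by the pseudo-hermitian manifold $(M,\th)$.

\subsection{Dimensions three and five}
For $n=1$ we have $S=0$, $B=sr\varpi$ and
$b_1\wedge a^1=(|A|^2-sr^2)\varpi$. Then \eqref{F} gives
$4\pi^2F=|A|^2-r^2$, which is \eqref{dim3}.

For $n=2$ we use the symmetric pairing
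$\langle Y,Y'\rangle=\tr Y\tr Y'-\tr(YY')$ on matrices of 2-forms. Put
\[
P=(i\tau_\b\wedge\th^\a),\qquad Q=(\th_\b\wedge a^\a),\qquad
Z=(i\tau_\b\wedge a^\a),\qquad \kappa=\tau_\b\wedge\tau^\b .
\]
Then $B=S-P-sQ$, and the integrand in \eqref{F} is
$\frac r2\langle B,B\rangle-\langle Z+srQ,B\rangle$. For 1-forms we have
\[
\bigl\langle(x_\b\wedge y^\a),(x'_\b\wedge y'^\a)\bigr\rangle
=x_\b\wedge y^\b\wedge x'_\a\wedge y'^\a
+x_\b\wedge y'^\b\wedge x'_\a\wedge y^\a .
\]
Also $\tr S=0$, and $\th^\b\wedge S_\b{}^\a=S_\b{}^\a\wedge\th_\a=0$ by the
symmetries of $R$. Consequently $P$ is orthogonal to $P$, $Z$ and $S$, while
\[
\langle Q,S\rangle=0,\quad \langle P,Q\rangle=-\kappa\varpi,\quad
\langle Z,Q\rangle=-2r\kappa\varpi,\quad \langle Q,Q\rangle=2r^2\varpi^2 .
\]
So the integrand equals
$\frac r2\langle S,S\rangle-\langle Z,S\rangle-4sr\kappa\varpi
+3s^2r^3\varpi^2$. The product of two $(1,1)$-forms with coefficients
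$x_{\g\ol\d}$ and $y_{\g\ol\d}$ is
$\frac12(x_{\g\ol\g}y_{\d\ol\d}-x_{\g\ol\d}y_{\d\ol\g})\varpi^2$. Writing
$SA\ol A=S_{\a\ol\b\g\ol\d}A^{\a\g}A^{\ol\b\ol\d}$, we get
\begin{gather*}
\langle S,S\rangle=\tfrac12|S|^2\varpi^2,\qquad
\kappa\varpi=\tfrac12|A|^2\varpi^2,\\
\langle Z,S\rangle=-\tau_\b\wedge\tau^\a\wedge S_\a{}^\b
=\tfrac12SA\ol A\,\varpi^2 .
\end{gather*}
As $\varpi^2=-(d\th)^2$, it follows that
\[
16\pi^3F=-2r^3-\tfrac r2|S|^2+SA\ol A+2r|A|^2 .
\]
Finally $|R|^2=|S|^2+12r^2$, $RA\ol A=SA\ol A+2r|A|^2$ and $r=\scal/6$.
These substitutions give \eqref{dim5}.

\subsection{Pluriharmonic extension}
We use the following two classical theorems.
\begin{itemize}
\item[(L)] A smooth CR function near a point of $M$ extends holomorphically
to a neighborhood of that point in $X$, smoothly up to $M$
(\cite{Lew}; see \cite{Bo}).
\item[(BT)] If $u$ is a bounded psh function, the currents
$(dd^cu)^{k+1}=dd^c\bigl(u\,(dd^cu)^k\bigr)$ are well defined and positive.
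If $u$ is maximal, then $(dd^cu)^{n+1}=0$
(\cite{BT1,BT2}; see \cite[Chapters 3 and 4]{Kl}).
\end{itemize}
Here $u$ is {\it maximal} if the following holds for every open
$G\Subset X$: an upper semicontinuous function on $\ol G$ that is psh in $G$
and at most $u$ on $\pa G$ is at most $u$ in $G$.

\begin{prop}\label{ext}
Every CR pluriharmonic function $\U$ on $M$ extends to a smooth function on
$\ol X$ that is pluriharmonic in $X$.
\end{prop}

\begin{proof}
Near a point of $M$, take coordinates in which $X$ is strictly convex, and
slice $X$ by complex lines parallel to a tangent one. This shows that each
point of $X$ close to $M$ lies on a small analytic disc with boundary in
$M$. By the maximum principle on these discs, the local extensions of $\U$
provided by (L) agree near $M$. Let $\phi$ be a smooth psh defining function
of $X$ that is strictly psh near $M$; a suitable convex function of $\r$
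will do. After cutting off, we may assume that $\U$ is smooth on $\ol X$ and
pluriharmonic near $M$, and that $\pm\U+K\phi$ are both psh for some
constant $K$.

Let $u$ be the Perron-Bremermann envelope, that is, the supremum of all psh
functions on $X$ whose upper limits on $M$ are at most $\U$. The function
$\U+K\phi$ is a competitor, and every competitor is at most $\U-K\phi$ by
the maximum principle. Hence $|u-\U|\le K|\phi|$. The upper semicontinuous
regularization of $u$ obeys the same bound, so it is a competitor, and $u$
is psh. If $h$ is a test function in the definition of maximality, then
replacing $u$ by $\max(u,h)$ on $G$ gives another competitor. Thus $u$ is
maximal, and $(dd^cu)^{n+1}=0$.

We claim that $u=\U$ near $M$. The maximum principle on the discs gives
$u\le\U$ on a thin collar $C=\{-2c<\phi<0\}$, on which also $dd^c\U=0$,
$dd^c\phi>0$ and $d\phi\ne0$. On each component of $C$, either $u=\U$
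everywhere or $u<\U$ everywhere. Put $D=\{\phi\le-c\}$, and define
\[
v=\U+\e(\phi-1)\quad\text{on }C,
\]
where $\e$ is constant on each component. We take $\e=0$ in the first case.
In the second we take $\e>0$ so small that $u<v$ near $\pa D$, which is
possible by semicontinuity. In both cases $v$ is psh, $v\ge u$ near $\pa D$,
and $v\le u$ near $M$.

Let $w=\max(u,v)$ on $X\setminus D$. Since $w=v$ near $\pa D$, we can
continue $w$ smoothly over $D$. Since $w=u$ near $M$, the current
$w(dd^cw)^n-u(dd^cu)^n$ has compact support in $X$. Its $dd^c$, which is
$(dd^cw)^{n+1}$, therefore has total mass zero. Outside $D$ this measure is
nonnegative, so Stokes' theorem gives
\[
0\ge\int_D(dd^cw)^{n+1}
=\int_{\pa D}\e^n(d^c\U+\e\,d^c\phi)\wedge(dd^c\phi)^n
=\int_{\pa D}\e^{n+1}d^c\phi\wedge(dd^c\phi)^n .
\]
In the last step we used that $d^c\U$ is closed, so that
$d^c\U\wedge(dd^c\phi)^n$ is exact. Now $d^c\phi\wedge(dd^c\phi)^n$ is a
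positive volume form on $\pa D$. Hence $\e=0$ on every component, which
proves the claim.

The same argument yields a psh function $u'$ on $X$ equal to $-\U$ near $M$.
The psh function $u+u'$ vanishes near $M$. By the maximum principle it is
nonpositive, and hence identically zero. So $u$ is pluriharmonic.
\end{proof}

\subsection{CR invariance}
Let $(\wh X,\wh\r)$ be a second pair satisfying \eqref{MA}, and identify
$\pa\wh X$ with $M$ by a CR diffeomorphism. The case $\wh X=X$ is allowed.
Write its contact form as $\wh\th=e^\U\th$.

We first check that $\U$ is CR pluriharmonic, by the argument of \cite{Lee}.
By \eqref{JM} and \eqref{MA}, the closed form
$\zeta=dz^0\wedge\dots\wedge dz^n|_{TM}$ is
$\th\wedge\th^1\wedge\dots\wedge\th^n$ times a function of modulus one. In
other words, $\th$ is pseudo-Einstein. There is a similar closed form
$\wh\zeta$ for $\wh\th$. We can take $\wh\th^\a\equiv e^{\U/2}\th^\a$, so
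$\wh\zeta=f\zeta$ with $|f|=e^{(n+2)\U/2}$. As $df\wedge\zeta=0$, the
function $f$ is CR, and $\U=\frac{2}{n+2}{\rm Re}\log f$ locally.

Extend $\U$ to $X$ by Proposition \ref{ext}, and set $\r'=e^\U\r$. This
defining function induces the contact form $\wh\th$, and it is a potential
for the same metric $g$ near $M$. By \eqref{ren}, passing from $\r$ to $\r'$
adds to $\th_j{}^m$ the holomorphic form
\[
\d_j{}^m\pa\U+\U_j\,dz^m .
\]
Its trace $(n+2)\pa\U$ is closed, so the new curvature $\Th'$ also satisfies
\eqref{trace}. Thus \eqref{r} holds for $\r'$, and
$\mu(M,\r')=\mu(M,\wh\r)$.

In holomorphic coordinates $\th_j{}^m$ has type $(1,0)$, so
$\Th_j{}^m-\ol\pa\th_j{}^m$ has type $(2,0)$. As $c_{n+1}(\Th)$ has top
degree,
\[
c_{n+1}(\Th)=\det\Bigl(\frac{i}{2\pi}\,\ol\pa\th_j{}^m\Bigr).
\]
A holomorphic form does not contribute to $\ol\pa\th_j{}^m$. Hence
$c_{n+1}(\Th')=c_{n+1}(\Th)$ at every point of $X$, and Theorem \ref{thm1}
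gives $\mu(M,\r')=\mu(M,\r)$. This completes the proof of Theorem
\ref{thm2}. \qed

\section{Examples}

Suppose that $A=0$. Then $b_\b\wedge a^\a=-sr\,\pa_sB_\b{}^\a$, so the
integrand in \eqref{F} is $r\,\pa_s(s\det B)$. Evaluating at $s=1$, we
obtain
\begin{equation}\label{sasaki}
\mu(M,\r)=-\frac{1}{2\pi}\int_M r\,\th\wedge
\det\Bigl(\frac{i}{2\pi}R_\b{}^\a-\frac{r}{2\pi}\,d\th\,\d_\b{}^\a\Bigr).
\end{equation}
For constant $r$ this is Takeuchi's formula for Sasakian $\eta$-Einstein
manifolds \cite{Ta}.

For the unit ball with $\r=|z|^2-1$ we have $r=1$ and $S=0$, and
\eqref{sasaki} gives
\[
\mu(S^{2n+1})=-(2\pi)^{-n-1}\int_{S^{2n+1}}\th\wedge(d\th)^n=-1 .
\]
This agrees with Theorem \ref{thm1}, since $\chi(X)=1$ and \eqref{system}
shows that $\Th=0$.

\end{document}
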